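\documentclass{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Series of bumps and Hamilton-Jacobi equations]{Series of bumps
and Hamilton-Jacobi equations on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Azagra,
Ferrera and L\'opez-Mesas on the existence and uniqueness of bounded
viscosity solutions to $u+F(du)=0$ on Riemannian manifolds of finite
or infinite dimension. In both halves of the theorem, the lack of
compactness is overcome by one explicit series of bump functions.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main result
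of Azagra, Ferrera and L\'opez-Mesas \cite[Theorem 6.16]{AFL}. That
result concerns the problem
\begin{equation}\label{HJ}
u+F(du)=0,\qquad u \text{ bounded},
\end{equation}
on a complete Riemannian manifold $M$, possibly infinite-dimensional,
which is uniformly locally convex and has a positive injectivity
radius. It says that \eqref{HJ} has exactly one viscosity solution
whenever $F:T^*M\to\mathbb{R}$ is bounded on the zero section and
uniformly continuous with respect to parallel translation. We prove it
under the same hypotheses as Theorem \ref{main}.

On a compact manifold the method is classical. Uniqueness comes from
the doubling of variables of Crandall and Lions \cite{CL}, and
existence from Ishii's version of Perron's method \cite{I}. Both
arguments need certain suprema to be attained, and this is the
difficulty in the general case. For uniqueness, a small smooth
perturbation has to produce a maximum somewhere in $M\times M$. For
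existence, it has to produce one near a prescribed point of $M$.

In \cite{AFL} these two needs are met separately. For the first, the
authors prove that the bounded Lipschitz $C^1$ functions on a manifold
form a Banach space, and carry out in that space the Baire category
argument of Deville, Godefroy and Zizler \cite{DGZ1}; see
\cite[Lemmas 3.13--3.15]{AFL}. For the second, they quote a Banach
space theorem on the superdifferentials of a supremum
\cite[Proposition VIII.1.6]{DGZ2} and transfer it to $M$ through their
subdifferential calculus. Their Perron argument also uses global test
functions, built with partitions of unity. Later, the approximation
theorems of \cite{AFLR, JS} extended the variational principle of
\cite{AFL} to all complete Riemannian manifolds. Hamiltonians of the
form $H(x,\|du\|)$ on Finsler manifolds were treated in \cite{JJRS},
again with the help of the quoted Banach space theorem.

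In Section 3 we meet both needs with one elementary construction. At a
point where a function is within $\delta^2/2$ of its supremum, add a
bump of radius $\delta$ and height $\delta^2$. Then repeat with
$\delta/2$, $\delta/4$, and so on. The first bump raises the supremum
by more than $\delta^2/2$, whereas all the later ones together have
height at most $\delta^2/3$. Maximizing sequences are therefore
trapped under the first bump, and likewise under every other one, so
they converge. This gives a maximum together with its location. It
replaces the function space, the category argument and the quoted
theorem. In Section 4 we finish the proof as one would on a compact
manifold, using only local test functions and no subdifferential
calculus. The geometry we need is in Section 2.

The construction combines two known ideas. Adding a bump at an almost
extremal point is the density step of \cite{DGZ1}. Summing successive
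perturbations, with control of the location of the extremum, is the
method of Borwein and Preiss \cite{BP}, who use powers of the norm;
see \cite{G, KPS, LW} for related principles. We claim no novelty for
localized variational principles as such, nor for the doubling and
Perron arguments, which follow \cite{CL, I, DGZ1, AFL}. Our
contribution is the short proof of Theorem \ref{series} and the
reduction of the whole result to it.

\section{Preliminaries and notation}

Our Riemannian manifolds are $C^\infty$ and modelled on a Hilbert
space, not necessarily separable, and the metric induces the topology
of each tangent space. We take them to be connected. This loses
nothing, since \eqref{HJ} can be solved on each component, with the
common bound given in Theorem \ref{main}. We write $d$ for the
Riemannian distance and $B(x,\rho)$ for an open ball, and we identify
vectors with covectors by means of the metric.

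\begin{defn}
A Riemannian manifold is {\em uniformly locally convex} if there is
$r_1>0$ such that, in each ball of radius less than $r_1$, any two
points are joined by a unique geodesic in that ball, and this geodesic
is minimal. It has a {\em positive injectivity radius} if there is
$r_2>0$ such that every $\exp_x$ maps $B(0_x,r_2)$ diffeomorphically
onto its image.
\end{defn}

From now on $M$ is a complete Riemannian manifold with these two
properties, and $0<r<\min\{r_1,r_2\}$ is fixed. If $d(x,y)<r$, the
first property gives $y=\exp_x h$ with $\|h\|=d(x,y)$, and the second
shows that $h$ is unique and depends smoothly on $y$. Thus the minimal
geodesic from $x$ to $y$ is unique, and
\begin{equation}\label{smooth}
d(x,\cdot)^2=\|\exp_x^{-1}(\cdot)\|^2
\quad\text{is smooth on } B(x,r).
\end{equation}
Parallel translation from $y$ to $x$ along this geodesic is a linear
isometry, denoted by $L_{yx}$. We write $\partial_1,\partial_2$ for
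the partial differentials of a function on $M\times M$. The following
identity is a form of \cite[Lemma 6.5]{AFL}.

\begin{lem}\label{antisymmetry}
If $d(x,y)<r$, then
$L_{yx}\big(\partial_2d^2(x,y)\big)=-\partial_1d^2(x,y)$.
\end{lem}
\begin{proof}
Both sides vanish if $x=y$. Otherwise let $\gamma:[0,\ell]\to M$ be
the unit speed minimal geodesic from $x$ to $y$. The function
$d(x,\cdot)$ is $1$-Lipschitz and $d(x,\gamma(t))=t$. Its gradient at
$y$ thus has norm at most $1$ and scalar product $1$ with
$\gamma'(\ell)$, so it equals $\gamma'(\ell)$. By symmetry, the
gradient of $d(\cdot,y)$ at $x$ is $-\gamma'(0)$. Now multiply by
$2\ell$ and use that $\gamma'$ is parallel.
\end{proof}

\section{A localized smooth variational principle}

\begin{defn}[{\cite[Definition 3.6]{AFL}}]
A Riemannian manifold $N$ is {\em uniformly bumpable} if there are
$R>1$ and $r_0>0$ such that, for all $z\in N$ and $0<\delta<r_0$, some
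$C^1$ function $b:N\to[0,1]$ satisfies
$$
b(z)=1,\qquad b=0 \text{ outside } B(z,\delta),\qquad
\|db\|_\infty\le R/\delta.
$$
We call $b$ a {\em bump of radius $\delta$ at $z$}.
\end{defn}

By \eqref{smooth}, the formula
$b=\big(\max\{0,\,1-d(z,\cdot)^2/\delta^2\}\big)^2$ gives such bumps
on $M$, with $R=4$ and $r_0=r$. It also gives them on the complete
manifold $M\times M$, because squared distances add in a Riemannian
product. So the next theorem applies to both manifolds. A maximum is
called {\em strong} if every maximizing sequence converges to the
point where it is attained.

\begin{thm}\label{series}
Let $N$ be a complete, uniformly bumpable Riemannian manifold. For
every $\varepsilon>0$ there is $\eta\in(0,\varepsilon)$ with the
following property. If $f:N\to[-\infty,\infty)$ is upper
semicontinuous, $\sup f$ is finite, and $f(x_0)>\sup f-\eta$, then
there is a $C^1$ function $g:N\to[0,\varepsilon]$ with
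$\|dg\|_\infty\le\varepsilon$ such that $f+g$ attains a strong maximum
at a point of $B(x_0,\varepsilon)$.
\end{thm}
\begin{proof}
Take $0<\delta<\min\{1,r_0,\varepsilon/(2R)\}$, and put
$\eta=\delta^2/2$, $\delta_n=2^{-n}\delta$ and $f_0=f$. Starting from
the given $x_0$, choose inductively points $x_n$ and functions
$f_{n+1}$ with
$$
f_n(x_n)>\sup f_n-\delta_n^2/2,\qquad f_{n+1}=f_n+\delta_n^2b_n,
$$
where $b_n$ is a bump of radius $\delta_n$ at $x_n$. Let
$g=\sum_{n\ge0}\delta_n^2b_n$. We have
$$
\sum_{n\ge 0}\delta_n^2=\frac{4\delta^2}{3}\le\varepsilon,\qquad
\sum_{n\ge 0}\delta_n^2\|db_n\|_\infty\le2R\delta\le\varepsilon.
$$
In a small chart the Riemannian norms are uniformly equivalent to a
fixed norm, so the series may be differentiated term by term. Hence
$g$ is $C^1$ and satisfies the required bounds.

Outside $B(x_n,\delta_n)$ the bump $b_n$ vanishes, and
$\sum_{k>n}\delta_k^2=\delta_n^2/3$. Therefore
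$$
\sup_{N\setminus B(x_n,\delta_n)}(f+g)\ \le\ \sup f_n+\delta_n^2/3
\ <\ f_n(x_n)+\delta_n^2\ \le\ \sup_N(f+g).
$$
So, for each $n$, every maximizing sequence of $f+g$ eventually stays
in $B(x_n,\delta_n)$. Such a sequence is Cauchy, and its limit is a
maximum point by upper semicontinuity. By the same inequality every
maximum point belongs to all the balls $B(x_n,\delta_n)$. Hence there
is only one, and it lies in $B(x_0,\delta)\subset B(x_0,\varepsilon)$.
\end{proof}

\begin{rem}
Changing signs and disregarding the location of the maximum, one
recovers the smooth variational principle \cite[Theorem 3.11]{AFL} in
full.
\end{rem}

\section{Viscosity solutions on Riemannian manifolds}

For $u:M\to\mathbb{R}$, let $D^+u(x)$ be the set of the differentials
$d\varphi(x)$ of all $C^1$ functions $\varphi$ such that $u-\varphi$
has a local maximum at $x$. Local minima define $D^-u(x)$ in the same
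way. It is enough for $\varphi$ to be defined and $C^1$ near $x$,
since it can then be multiplied by a smooth cutoff function of
$d(x,\cdot)^2$.

\begin{defn}
An upper semicontinuous $u:M\to\mathbb{R}$ is a {\em subsolution} of
$u+F(du)=0$ if $u(x)+F(x,\zeta)\le0$ whenever $\zeta\in D^+u(x)$. A
lower semicontinuous $v:M\to\mathbb{R}$ is a {\em supersolution} if
$v(x)+F(x,\xi)\ge0$ whenever $\xi\in D^-v(x)$. A function with both
properties is a {\em viscosity solution}.
\end{defn}

\begin{defn}[{\cite[Definition 6.10]{AFL}}]\label{iuc}
A function $F:T^*M\to\mathbb{R}$ is {\em intrinsically uniformly
continuous} if for each $\varepsilon>0$ there is $\delta\in(0,r)$ such
that $|F(x,\zeta)-F(y,\xi)|\le\varepsilon$ whenever $d(x,y)\le\delta$
and $\|\zeta-L_{yx}\xi\|\le\delta$.
\end{defn}

Such an $F$ is continuous. Indeed, $(y,\xi)\to(x,\zeta)$ in $T^*M$
implies $L_{yx}\xi\to\zeta$, since the solutions of the linear
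differential equation defining parallel translation depend
continuously on its data.

\begin{thm}[Maximum principle]\label{comparison}
Let $F$ be intrinsically uniformly continuous, $u$ a bounded
subsolution and $v$ a bounded supersolution. Then $u\le v$.
\end{thm}
\begin{proof}
Given $\varepsilon>0$, take $\delta\le\varepsilon$ as in Definition
\ref{iuc} and $K$ with $K\delta^2>2\|v\|_\infty+\delta$. Put
$$
f(x,y)=u(x)-v(y)-Kd(x,y)^2.
$$
Theorem \ref{series} gives a $C^1$ function
$g:M\times M\to[0,\delta/2]$ with $\|dg\|_\infty\le\delta/2$ such that
$f+g$ attains its maximum at some point $(p,q)$. Comparing with the
value at $(p,p)$, we get $Kd(p,q)^2\le2\|v\|_\infty+\delta/2$, so
$d(p,q)<\delta<r$. By \eqref{smooth}, freezing one variable at a time
yields
$$
\zeta:=\partial_1(Kd^2-g)(p,q)\in D^+u(p),\qquad
\xi:=\partial_2(g-Kd^2)(p,q)\in D^-v(q).
$$
By Lemma \ref{antisymmetry} the terms containing $K$ cancel in
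$\zeta-L_{qp}\xi$, whose norm is thus at most
$2\|dg\|_\infty\le\delta$. Consequently
$$
f(p,q)\le u(p)-v(q)\le F(q,\xi)-F(p,\zeta)\le\varepsilon.
$$
Since $f\le f+g\le f(p,q)+\delta/2$ everywhere, we obtain
\begin{equation}\label{twopoint}
u(x)-v(y)\le2\varepsilon+Kd(x,y)^2\quad\text{for all } x,y\in M.
\end{equation}
Take $x=y$ and let $\varepsilon\to0$.
\end{proof}

\begin{thm}[Azagra, Ferrera and L\'opez-Mesas]\label{main}
Suppose that the Riemannian manifold $M$, of finite or infinite
dimension, is complete and uniformly locally convex, with positive
injectivity radius. Suppose that $F:T^*M\to\mathbb{R}$ is
intrinsically uniformly continuous and that $|F(x,0_x)|\le A$ for some
constant $A$ and all $x\in M$. Then $u+F(du)=0$ has exactly one
bounded viscosity solution $u$. Moreover, $|u|\le A$ and $u$ is
uniformly continuous.
\end{thm}
\begin{proof}
Theorem \ref{comparison} gives uniqueness. For existence, let
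$\mathcal{S}$ be the set of all bounded subsolutions. The constant
$-A$ belongs to $\mathcal{S}$. The constant $A$ is a supersolution, so
$w\le A$ for every $w\in\mathcal{S}$. Define
$$
u(z)=\inf_{\rho>0}\ \sup\{w(x): w\in\mathcal{S},\ x\in B(z,\rho)\},
\qquad
v(z)=\sup_{\rho>0}\ \inf_{B(z,\rho)}u.
$$
Then $u$ is upper semicontinuous, $v$ is lower semicontinuous,
$-A\le v\le u\le A$, and $w\le u$ for every $w\in\mathcal{S}$.

\begin{claim}
The function $u$ is a subsolution.
\end{claim}

Let $\varphi\in C^1(M)$ satisfy $\varphi(z)=u(z)$ and $\varphi\ge u$
on a closed ball $\overline{B}(z,\rho)$. Take $0<\varepsilon<\rho/2$,
and let $\eta$ be given by Theorem \ref{series}. By the definition of
$u$ and the continuity of $\varphi$, there are $w\in\mathcal{S}$ and
$x_0\in B(z,\varepsilon)$ with $w(x_0)-\varphi(x_0)>-\eta$. Put
$f=w-\varphi$ on $\overline{B}(z,\rho)$ and $f=-\infty$ elsewhere.
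Since $f\le0$, Theorem \ref{series} provides a function $g$ and a
maximum point $y\in B(z,2\varepsilon)$ of $f+g$. As $y$ is interior to
the ball, $d\varphi(y)-dg(y)\in D^+w(y)$. Also
$f(y)\ge f(x_0)-\varepsilon>-2\varepsilon$. Hence
$$
\varphi(y)+F\big(y,d\varphi(y)-dg(y)\big)\le\varphi(y)-w(y)
<2\varepsilon.
$$
Here $d(y,z)<2\varepsilon$ and $\|dg(y)\|\le\varepsilon$. Letting
$\varepsilon\to0$, we get $u(z)+F(z,d\varphi(z))\le0$.

\begin{claim}
The function $v$ is a supersolution.
\end{claim}

If not, there are $z\in M$ and $\varphi\in C^1(M)$ with
$\varphi\le v$ near $z$, $\varphi(z)=v(z)$ and
$\varphi(z)+F(z,d\varphi(z))<0$. By continuity we can choose
$\delta\in(0,r)$ such that $\varphi\le v$ on $B:=B(z,2\delta)$ and
$$
\varphi(x)+\delta+F(x,d\varphi(x)+\zeta)<0
\quad\text{whenever } x\in B \text{ and } \|\zeta\|\le\delta.
$$
Let $b$ be a bump of radius $\delta$ at $z$. For a small enough $t>0$,
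the function $\psi=\varphi+tb$ satisfies $\psi+F(d\psi)<0$ on $B$.
Put $w=\max\{u,\psi\}$ on $B$ and $w=u$ elsewhere. Since
$\varphi\le u$ on $B$, we have $u\le w\le u+t$, and $w=u$ outside
$B(z,\delta)$. In particular $w$ is bounded and upper semicontinuous.

Let $\zeta\in D^+w(x)$. If $w(x)=u(x)$, then $\zeta\in D^+u(x)$,
because $u\le w$. Otherwise $x\in B$ and $w(x)=\psi(x)$, and then
$\zeta=d\psi(x)$, because $\psi\le w$ on $B$. In both cases
$w(x)+F(x,\zeta)\le0$. Thus $w\in\mathcal{S}$, and so
$\psi\le w\le u$ on $B$. As $\psi$ is continuous, this forces
$\psi(z)\le v(z)$. But $\psi(z)=v(z)+t$, and the claim is proved.

\medskip

By the two claims and Theorem \ref{comparison}, $u\le v$. Hence $u=v$
is a viscosity solution. Its uniform continuity follows from
\eqref{twopoint} with $v=u$.
\end{proof}

\begin{rem}
The maximum principle with right-hand sides,
\cite[Theorem 6.13]{AFL}, is contained in Theorem \ref{comparison}.
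Let $f_1,f_2:M\to\mathbb{R}$ be bounded and uniformly continuous, $u$
a bounded subsolution of $u+F(du)=f_1$, and $v$ a bounded
supersolution of $v+F(dv)=f_2$. Then $v-\inf(f_2-f_1)$ is a
supersolution for the intrinsically uniformly continuous function
$F-f_1$, and therefore $v-u\ge\inf(f_2-f_1)$.
\end{rem}

\end{document}
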